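\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{const}[theorem]{Construction}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\vmat}[1]{\begin{vmatrix} #1 \end{vmatrix}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Distance-Biregular Graphs from Conics\\ and the Mathieu Dual Hyperoval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every power $q$ of two we construct a distance-biregular graph with valencies $q^2+q+2$ and $q^3$, by changing the addition of ternary quadratic forms over $\F_q$. For $q\geq4$ these graphs have girth four, primitive halved graphs, and new intersection arrays. The case $q=4$ comes from the Mathieu dual hyperoval, so this sporadic object belongs to an infinite family. We also show that distance-biregular coset graphs of elementary abelian groups, with girth four and all eccentricities four, are of just two types. Finally, we classify those that come from planes of $PG(5,q)$, $q\geq3$, meeting pairwise in a point.
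\end{abstract}

\section{Introduction}

Distance-biregular graphs were introduced by Delorme~\cite{Del} and by Godsil and Shawe-Taylor~\cite{GST} as the bipartite counterpart of distance-regular graphs. Most known examples are incidence graphs of objects with a theory of their own, such as generalized polygons, quasi-symmetric designs and partial geometries. The first case that is not covered by those theories consists of the non-regular graphs of girth four in which every vertex has eccentricity four. Godsil and Shawe-Taylor asked whether the examples they knew were exhaustive, and this case is the natural place to look for more.

Fern\'andez, Ihringer, Lato, and Munemasa~\cite{FILM} recently surveyed this case and added to it. Their list has three infinite families and two sporadic graphs. Two of the families are due to Delorme, one coming from maximal arcs and one from the Klein quadric. The third, found in~\cite{FILM}, consists of subgraphs of the maximal arc graphs. One sporadic graph was obtained by Van den Akker~\cite{vdA} from the Hall--Janko graph, and the other was obtained in~\cite{FILM} from Mathon's perp system~\cite{DDHM}. Only for the Klein quadric family and the Hall--Janko example are both halved graphs primitive.

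In this paper we give a new infinite family with two primitive halved graphs. For every power $q$ of two, we construct a distance-biregular graph with intersection array
\begin{equation}\label{eq:array}
\vmat{q^2+q+2; & 1, & 2, & q(q+1)/2, & q^2+q+2\\ q^3; & 1, & q, & q+1, & q^3}.
\end{equation}
For $q\geq4$, this is not the array of any graph listed in~\cite{FILM}, and we have not found it elsewhere.

The member with $q=4$ is special. The \textit{Mathieu dual hyperoval} is a set of $22$ planes of $PG(5,4)$ that is related to the Mathieu group $M_{22}$; see Del Fra~\cite{DelFra} or the survey of Yoshiara~\cite{Yos}. It is regarded as sporadic. Indeed, Del Fra showed that a dual hyperoval consisting of the planes of a rank three polar space can exist only for $q=2$ and $q=4$; see also Sheekey~\cite{She}. We show that the obstruction for larger $q$ lies in the scalar multiplication alone. If we ask for subgroups of order $q^3$ in place of three-dimensional subspaces over $\F_q$, then such configurations exist for every even $q$, and for $q=4$ we recover the Mathieu dual hyperoval.

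Our starting point is the Veronesean dual hyperoval of Thas and Van Maldeghem~\cite{TVM}, which can be described by the reducible conics of $PG(2,q)$. It does not give a distance-biregular graph. We keep its members as sets and change the addition of the ambient space, so that the trace of the discriminant becomes a quadratic form over $\F_2$. Quadratic corrections in characteristic two are familiar from the theory of Kerdock codes~\cite{CCKS}, and Qiao, Xia, Ge, and Koolen~\cite{QXGK} have just used a different one to twist the dual polar graphs $D_n(q)$. Their twist preserves the intersection array, whereas ours creates a distance-biregular graph where there was none.

We also determine how the new graphs fit among all graphs formed by cosets of subgroups of an elementary abelian group. Such a graph is either an instance of the generalized Delorme construction of~\cite{FILM}, or it has a duality property shared by the Klein quadric family and by ours. As a consequence, we improve a dimension bound of~\cite{FILM} to its best possible form.

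Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:examples} recalls the relevant examples. In Section~\ref{sec:properties} we characterize distance-biregular coset graphs and separate them into two types. The new family is constructed in Section~\ref{sec:conics}. In Section~\ref{sec:planes} we classify the examples formed by planes of $PG(5,q)$ and identify the case $q=4$. Section~\ref{sec:parameters} lists small parameters.

\section{Distance-Biregular Graphs}\label{sec:prelim}

\subsection{Definitions}

Let $G=(Y\cup Z,E)$ be a connected bipartite graph. For vertices $u,v$ at distance $i$, let $c_i(u,v)$ and $b_i(u,v)$ count the neighbours of $v$ at distance $i-1$ and $i+1$ from $u$, respectively. We call $G$ \textit{distance-biregular} if these numbers depend only on $i$ and on which of $Y$ and $Z$ contains $u$. We then write them as $c_i^Y,b_i^Y$ and $c_i^Z,b_i^Z$. When every vertex has eccentricity four, the \textit{intersection array} is
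\[ \vmat{b_0^Y; & 1, & c_2^Y, & c_3^Y, & c_4^Y\\ b_0^Z; & 1, & c_2^Z, & c_3^Z, & c_4^Z}. \]
The \textit{halved graphs} $H_Y$ and $H_Z$ have vertex sets $Y$ and $Z$, with two vertices adjacent when they are at distance two in $G$. We write $N$ for the $Y\times Z$ biadjacency matrix and $J$ for an all-ones matrix.

\subsection{Coset Graphs}

Let $V$ be a finite elementary abelian $p$-group, and let $\cX$ be a set of $s\geq2$ subgroups of $V$. The \textit{coset graph} $G(V,\cX)$ has $Y=V$, while $Z$ is the set of all cosets of members of $\cX$, and adjacency is containment. We call the elements of $Y$ \textit{points} and the elements of $Z$ \textit{blocks}.

\begin{definition}\label{def:family}
Let $1\leq m<n$. We say that $\cX$ is an \textit{$(n,m,d)$-family} if
\begin{enumerate}
\item every member has order $p^n$, and any two members meet in a subgroup of order $p^m$, and
\item every nonzero element of $V$ lies in $0$ or $d$ members, and each possibility arises.
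\end{enumerate}
\end{definition}

Here $d\geq2$, and counting the incidences between the nonzero elements of one member and the other members gives
\begin{equation}\label{eq:count}
(s-1)(p^m-1)=(d-1)(p^n-1).
\end{equation}

Suppose that $G(V,\cX)$ is distance-biregular of girth four and that every vertex has eccentricity four. Then $\cX$ is an $(n,m,d)$-family with $p^n=b_0^Z$, $p^m=c_2^Z$ and $d=c_2^Y$. Indeed, any two members share the point $0$, so they are at distance two, and a point at distance four from $0$ lies in no member.

\section{Examples}\label{sec:examples}

\begin{example}\label{ex:delorme}
The generalized Delorme construction~\cite[Section~5]{FILM} takes a set of subspaces of codimension $k$ in $\F_q^M$. Any two of them span the space, and each nonzero vector lies in $0$ or $d\geq2$ of them, with both values attained. The coset graph is distance-biregular, and it is regular exactly when $d=q^{M-2k}$. The known non-regular examples come from maximal arcs in $PG(2,q)$ with $q$ even, and from Mathon's perp system, for which $(M,k,q,d)=(6,2,3,3)$.
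\end{example}

\begin{example}\label{ex:klein}
The planes of the Klein quadric in $PG(5,q)$ fall into two classes, and two planes of one class meet in a point. The Klein correspondence~\cite{Hir} identifies one class with the points of $PG(3,q)$, and the points of the quadric with the lines of $PG(3,q)$. Taking the whole class gives $d=q+1$, and the coset graph is Delorme's graph~\cite{Del}, as described in~\cite[Section~3]{FILM}. Taking only the $q^3$ members that correspond to the points off a plane of $PG(3,q)$ gives $d=q$. This coset graph is distance-regular, with the intersection array of the bipartite graphs of Brouwer and Pasechnik~\cite{BP}.
\end{example}

\begin{example}\label{ex:dho}
A \textit{dual hyperoval} of rank $n$ over $\F_q$ is a set of $1+(q^n-1)/(q-1)$ subspaces of dimension $n$ such that any two meet in dimension one and any three meet trivially. Its coset graph is the incidence graph of its \textit{affine expansion}~\cite{HP}. A dual hyperoval in $\F_q^{2n}$ is \textit{doubly dual} if the annihilators of its members also form a dual hyperoval~\cite{Dem}. There are many of these for $q=2$ and $n$ odd~\cite{Dem,DK}. The Mathieu dual hyperoval consists of $22$ totally isotropic planes of the Hermitian polar space $H(5,4)$~\cite{DelFra,She}. Its members are their own perpendicular spaces, so it is doubly dual.
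\end{example}

\section{Properties}\label{sec:properties}

\subsection{A Criterion}

The next result combines the usual character computation for Cayley graphs~\cite{CK} with the matrix equation of a $1\frac12$-design~\cite{Neu}.

\begin{proposition}\label{prop:criterion}
Let $\cX$ be an $(n,m,d)$-family of size $s$ in $V$. Then $G(V,\cX)$ is distance-biregular if and only if there is an integer $d'\geq1$ such that every nontrivial character of $V$ is trivial on exactly $0$ or $d'$ members of $\cX$. In that case every vertex has eccentricity four, and the intersection array is
\[ \vmat{s; & 1, & d, & \beta/d, & s\\ p^n; & 1, & p^m, & \beta/p^m, & p^n},\qquad \beta=\frac{p^{2n}(s-d')}{|V|}. \]
\end{proposition}

\begin{proof}
The $(u,v)$-entry of $NN^T$ is the number of members containing $u-v$. So each character $\chi$ is an eigenvector of $NN^T$ with eigenvalue $p^n\pi^*(\chi)$, where $\pi^*(\chi)$ is the number of members on which $\chi$ is trivial.

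Suppose that the graph is distance-biregular. Take distinct $X,X'\in\cX$ and $v\in X'\setminus X$. The blocks $X$ and $X+v$ are disjoint, and each point $x+v$ of $X+v$ shares the block $X'+x$ with the point $x$ of $X$. Thus $X+v$ is at distance four from $X$, and all its neighbours are at distance three from $X$. Hence $b_4^Z=0$, and every non-incident point and block are at distance three. The number of walks of length three from a point to a block now depends only on whether they are incident, so
\begin{equation}\label{eq:walks}
NN^TN=\theta N+\beta J
\end{equation}
for some $\theta$ and $\beta$. Multiplying by $N^T$ shows that $p^n\pi^*(\chi)\in\{0,\theta\}$ for every nontrivial $\chi$, as required.

Conversely, suppose that $d'$ exists. Some character is trivial on $X$ but not on $X'$, so $d'<s$. Put $\theta=p^nd'$ and
\[ R=NN^T-\theta I-\frac{p^n(s-d')}{|V|}J. \]
Evaluating on characters gives $RNN^T=0$, and hence $RN=0$. This is Equation~\eqref{eq:walks} with the stated value of $\beta$, which is positive.

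It follows that every non-incident point and block are at distance three, and that the diameter is at most four. Two points at distance two lie in $d$ common blocks, and two blocks at distance two have $p^m$ common points. Sorting the $\beta$ walks from a point to a non-incident block by either of their inner vertices gives $c_3^Y=\beta/d$ and $c_3^Z=\beta/p^m$. Finally, two cosets of the same member are at distance four, and so are two points whose difference lies in no member.
\end{proof}

\subsection{Two Types of Coset Graphs}

For $X\leq V$, let $X^\perp$ be the group of characters that are trivial on $X$.

\begin{theorem}\label{thm:types}
Let $\cX$ be an $(n,m,d)$-family in $V$ whose coset graph is distance-biregular. Then exactly one of the following holds.
\begin{itemize}
\item[\textup{(I)}] We have $|V|=p^{2n-m}$ and $d'=1$, so $\cX$ is as in Example~\ref{ex:delorme}. Moreover $d$ divides $p^m$, and if $d\neq p^m$ then $m$ divides $n$.
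\item[\textup{(II)}] We have $|V|=p^{2n}$ and $d'=d$, and the groups $X^\perp$ with $X\in\cX$ also form an $(n,m,d)$-family.
\end{itemize}
\end{theorem}

\begin{proof}
Write $|V|=p^{n+n'}$ and $h=n-m\geq1$. The groups $X^\perp$ have order $p^{n'}$, and any two of them meet in a group of order $p^{m'}$, where $m'=n'-h\geq0$. The count that gave~\eqref{eq:count} now gives
\begin{equation}\label{eq:dualcount}
(s-1)(p^{m'}-1)=(d'-1)(p^{n'}-1).
\end{equation}

Let $D$ be the set of nonzero elements lying in some member. Summing a nontrivial character $\chi$ over all members, we get
\[ p^n\pi^*(\chi)=d\,\chi(D)+s. \]
Thus the algebraic integer $\chi(D)$ is rational, and so it is an integer. It cannot be the same for all nontrivial $\chi$, since Fourier inversion would then force $D$ to be empty or all of $V\setminus\{0\}$. Therefore $\pi^*$ takes both of the values $0$ and $d'$, and
\[ d\mid s,\qquad d\mid p^nd'. \]
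The same computation with $V$ and its character group interchanged gives $d'\mid p^{n'}d$. Hence $d'/d$ is an integral power of $p$, possibly with negative exponent.

Suppose that $m'=0$. Then $|V|=p^{2n-m}$ and $d'=1$, so $d=p^e$ with $1\leq e\leq n$. Reducing~\eqref{eq:count} modulo $d$ gives $d\mid p^m$. Assume that $e<m$. By~\eqref{eq:count}, the number $p^m-1$ divides $(p^e-1)(p^n-1)$, so it divides
\[ \bigl(p^{\gcd(m,e)}-1\bigr)\bigl(p^{\gcd(m,n)}-1\bigr). \]
If $m$ did not divide $n$, both exponents would be at most $m/2$, and this positive product would be smaller than $p^m-1$. So (I) holds.

Now suppose that $m'\geq1$, so that $d'\geq2$. For $j\geq1$, let
\[ \rho_j=\frac{p^{h+j}-1}{p^j-1}=p^h+\frac{p^h-1}{p^j-1}. \]
This is a strictly decreasing function of $j$, and $p^h<\rho_j<2p^h$. Equations~\eqref{eq:count} and~\eqref{eq:dualcount} say that $(d-1)\rho_m=(d'-1)\rho_{m'}$, so the ratio $(d'-1)/(d-1)$ lies strictly between $1/2$ and $2$. If $d'\geq pd$ this ratio exceeds $p$, and if $d\geq pd'$ it is below $1/p$. Therefore $d'=d$. It follows that $m'=m$ and $n'=n$, which gives (II).
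\end{proof}

\subsection{Bounding the Dimension}

For the non-regular graphs of Example~\ref{ex:delorme}, it is shown in~\cite[Section~5]{FILM} that $M<4k$. We can now give the exact bound.

\begin{corollary}\label{cor:bound}
In Example~\ref{ex:delorme}, if $d\neq q^{M-2k}$, then $M-2k$ divides $k$. In particular $M\leq3k$.
\end{corollary}

\begin{proof}
The subspaces form a family of type (I) with $p^n=q^{M-k}$ and $p^m=q^{M-2k}$. By Theorem~\ref{thm:types}, $M-2k$ divides $M-k$.
\end{proof}

Maximal arcs and Mathon's perp system have $M=3k$, so the bound is attained.

\section{A Construction from Conics}\label{sec:conics}

Throughout this section $q$ is a power of two, and $\Tr\colon\F_q\to\F_2$ is the absolute trace.

\subsection{A Twisted Addition}

For $a,u\in\F_q^3$, we write $a\cdot u$ for the dot product, and we put
\begin{align*}
a\times u&=(a_2u_3+a_3u_2,\ a_3u_1+a_1u_3,\ a_1u_2+a_2u_1),\\
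a\circ u&=(a_1u_1,\ a_2u_2,\ a_3u_3),\\
a^\#&=(a_2a_3,\ a_3a_1,\ a_1a_2).
\end{align*}
Powers and square roots of vectors are taken coordinatewise. We will use the identities
\begin{equation}\label{eq:sharp}
(y+y')^\#=y^\#+y'^\#+y\times y',\qquad y\cdot y^\#=y_1y_2y_3,
\end{equation}
together with the fact that $y\times y'$ is a multiple of $a\neq0$ whenever $a\cdot y=a\cdot y'=0$.

Let $V$ be the set of the $q^6$ ternary quadratic forms
\[ f=c_1x_1^2+c_2x_2^2+c_3x_3^2+y_1x_2x_3+y_2x_3x_1+y_3x_1x_2 \]
over $\F_q$. We call $y=(y_1,y_2,y_3)$ the \textit{nucleus} of $f$. Let $\ell_a=a_1x_1+a_2x_2+a_3x_3$. The product $\ell_a\ell_u$ has $c=a\circ u$ and $y=a\times u$, and the squares $\ell_u^2$ are exactly the forms with $y=0$.

For forms $f$ and $f'$ with nuclei $y$ and $y'$, define
\[ f\oplus f'=f+f'+\ell_{y\times y'}^{\,2}. \]
Geometrically, we add the two conics and then add the square of the line joining their nuclei.

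\begin{lemma}\label{lem:group}
The map $\Phi(f)=(y,\,y^\#+\sqrt c\,)$ is an isomorphism from $(V,\oplus)$ to the additive group $\F_q^3\times\F_q^3$. In particular, $(V,\oplus)$ is an elementary abelian $2$-group.
\end{lemma}

\begin{proof}
The map is a bijection. The form $f\oplus f'$ has nucleus $y+y'$, and its vector of square coefficients is $c+c'+(y\times y')^2$. By~\eqref{eq:sharp}, the second component of $\Phi(f\oplus f')$ is
\[ (y+y')^\#+\sqrt c+\sqrt{c'}+y\times y'=(y^\#+\sqrt c\,)+(y'^\#+\sqrt{c'}\,).\qedhere \]
\end{proof}

The value of a form at its own nucleus,
\[ f(y)=y_1y_2y_3+c_1y_1^2+c_2y_2^2+c_3y_3^2, \]
is its discriminant. Put $\kappa(f)=\Tr f(y)$. For the ordinary addition, $\kappa$ has degree three over $\F_2$. The purpose of $\oplus$ is to lower this degree.

\begin{lemma}\label{lem:quadratic}
The function $\kappa$ is a quadratic form on the $\F_2$-space $(V,\oplus)$, and its polar form is nondegenerate. It vanishes on every product of two linear forms.
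\end{lemma}

\begin{proof}
Let $\Phi(f)=(y,z)$. Using $\Tr(t^2)=\Tr(t)$ and~\eqref{eq:sharp}, we find
\[ \kappa(f)=\Tr\bigl(y\cdot y^\#+y\cdot\sqrt c\,\bigr)=\Tr(y\cdot z). \]
This is a quadratic form with nondegenerate polar form $\Tr(y\cdot z'+y'\cdot z)$. If $f=\ell_a\ell_u$, then $y=a\times u$, and $f(y)=(a\cdot y)(u\cdot y)=0$.
\end{proof}

\subsection{The Graphs}

\begin{const}\label{const:main}
For each point $\langle a\rangle$ of $PG(2,q)$, let $X_a=\{\ell_a\ell_u:u\in\F_q^3\}$. Let $X_\infty=\{\ell_u^2:u\in\F_q^3\}$. Let $\cX_q$ consist of these $q^2+q+2$ subsets of $V$.
\end{const}

\begin{theorem}\label{thm:main}
For every power $q$ of two, the members of $\cX_q$ are subgroups of $(V,\oplus)$, and their coset graph is distance-biregular with intersection array
\[ \vmat{q^2+q+2; & 1, & 2, & q(q+1)/2, & q^2+q+2\\ q^3; & 1, & q, & q+1, & q^3}. \]
\end{theorem}

\begin{proof}
On $X_\infty$ the operation $\oplus$ is ordinary addition, so $X_\infty$ is a subgroup. If $f,f'\in X_a$, then their nuclei satisfy $a\cdot y=a\cdot y'=0$. Thus $y\times y'$ is a multiple of $a$, and $f\oplus f'$ is again divisible by $\ell_a$. Hence every member is a subgroup of order $q^3$.

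By unique factorization, for $\langle a\rangle\neq\langle b\rangle$ we have
\[ X_a\cap X_b=\F_q\,\ell_a\ell_b,\qquad X_a\cap X_\infty=\F_q\,\ell_a^2. \]
So any two members meet in $q$ elements. A product of two independent linear forms $\ell_a\ell_b$ lies in $X_a$ and $X_b$ only. A nonzero square $\ell_a^2$ lies in $X_a$ and $X_\infty$ only. An irreducible form lies in no member. Therefore $\cX_q$ is an $(n,m,2)$-family with $2^n=q^3$ and $2^m=q$.

Let $\omega$ be the polar form of $\kappa$. By Lemma~\ref{lem:quadratic}, $\kappa$ vanishes on each $X\in\cX_q$. As $X$ is a subgroup, $\omega$ vanishes on $X\times X$. Since $\omega$ is nondegenerate and $|X|^2=|V|$, the subgroup $X$ is its own perpendicular space.

Every nontrivial character of $(V,\oplus)$ has the form $f\mapsto(-1)^{\omega(g,f)}$ with $g\neq0$, and it is trivial on $X$ exactly when $g\in X$. So it is trivial on $0$ or $2$ members. Proposition~\ref{prop:criterion} now applies with $d'=2$ and $\beta=s-2=q(q+1)$.
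\end{proof}

With the ordinary addition, $\cX_q$ is the Veronesean dual hyperoval of rank three~\cite{TVM}. In that case the forms vanishing at a given point make up a hyperplane containing $q+1$ members. By Theorem~\ref{thm:types}, the coset graph is then not distance-biregular, so the twist is necessary.

\begin{corollary}\label{cor:halved}
Let $r=(q^2+q+2)/2$. The halved graphs of the graph in Theorem~\ref{thm:main} are primitive strongly regular graphs with parameters
\[ \bigl(q^6,\ r(q^3-1),\ q^3+r^2-3r,\ r(r-1)\bigr) \]
and
\[ \bigl(2rq^3,\ q^2(q^2+q+1),\ q^2(q+1),\ q^2(q+1)\bigr). \]
\end{corollary}

\begin{proof}
Let $A_Y$ and $A_Z$ be their adjacency matrices. Then $NN^T=2rI+2A_Y$ and $N^TN=q^3I+qA_Z$. Apart from the simple eigenvalue $2rq^3$, the left-hand sides have only the eigenvalues $2q^3$ and $0$. So the nontrivial eigenvalues of $H_Y$ are $q^3-r$ and $-r$, and those of $H_Z$ are $\pm q^2$. These determine the parameters. In both cases $\mu$ is positive and smaller than the valency, so the graphs are primitive.
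\end{proof}

The first set of parameters is of Latin square type, and the second occurs in the construction of Wallis~\cite{Wal}. What is new is the incidence structure joining the two graphs.

The polar form of $f$ is $(x,x')\mapsto\det(y,x,x')$, and $\ell_{y\times y'}(x)=\det(y,y',x)$. Hence a substitution $g\in SL(3,q)$ sends the nucleus $y$ to $g^{-1}y$ and preserves $\oplus$. It follows that the graph admits the group $V\rtimes SL(3,q)$, which is transitive on the points and has two orbits on the blocks.

\section{Families of Planes}\label{sec:planes}

The members of $\cX_q$ have the sizes and intersection sizes of planes of $PG(5,q)$ that meet pairwise in a point. In this section we determine all examples that really are families of such planes. For $d=2$ the result overlaps with Del Fra's characterization of the Mathieu dual hyperoval~\cite{DelFra}. Our proof is independent of it and covers every $d$.

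\begin{theorem}\label{thm:planes}
Let $q\geq3$ be a prime power. Let $\cX$ be a set of three-dimensional subspaces of $V=\F_q^6$, any two of which meet in dimension one. Suppose that $G(V,\cX)$ is distance-biregular and that every vertex has eccentricity four. Then one of the following holds.
\begin{enumerate}
\item[\textup{(a)}] We have $d\in\{q,q+1\}$, and $\cX$ is one of the two families in Example~\ref{ex:klein}.
\item[\textup{(b)}] We have $q=4$ and $d=2$, and some group isomorphism from $V$ to the group of Lemma~\ref{lem:group} carries $\cX$ to $\cX_4$.
\end{enumerate}
\end{theorem}

We prove this in three steps, keeping the hypotheses of the theorem throughout. Since $|V|=q^6$, the family is of type (II). Let $\psi$ be a nontrivial additive character of $\F_q$ and let $\varphi$ be a nonzero linear functional. Then $\psi\circ\varphi$ is trivial on a subspace exactly when $\ker\varphi$ contains that subspace. So every hyperplane contains $0$ or $d$ members.

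Fix $B\in\cX$ and let $A=V/B$. For each other member $X$, let $b_X=X\cap B$, which is a point of $PG(B)$, and let $A_X=(X+B)/B$, which is a line of $PG(A)$. Every point of $PG(B)$ equals $b_X$ for exactly $d-1$ members $X$, and every line of $PG(A)$ equals $A_X$ for exactly $d-1$ members $X$.

\subsection{Coordinates}

Regard a nonzero $y\in A$ as a coset $E_y\subset V$, which is an affine space of dimension three. Each member $X$ with $y\in A_X$ meets $E_y$ in an affine line with direction $b_X$. Different members give different lines, so we obtain a set $\cL_y$ of $(d-1)(q+1)$ lines.

\begin{lemma}\label{lem:coplanar}
The lines of $\cL_y$ lie in one affine plane.
\end{lemma}

\begin{proof}
Each point of $E_y$ lies on $0$ or $d$ lines of $\cL_y$. So each line meets exactly $q(d-1)$ of the others and misses exactly $d-2$.

Take two lines $L,L'\in\cL_y$ through a point $P$, and let $\Pi$ be the plane they span. There are $(q-1)(d-1)$ further lines that meet $L$ away from $P$. At most $d-2$ of them miss $L'$, and the rest lie in $\Pi$. Including $L$ and $L'$, the plane $\Pi$ contains at least $(q-2)(d-1)+3$ lines of $\cL_y$.

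Suppose that some line of $\cL_y$ is not contained in $\Pi$. It has at most one point in $\Pi$, so it meets at most $d-1$ of the lines in $\Pi$. Hence
\[ (q-3)(d-1)+3\leq d-2. \]
This forces $q=3$ and $d\geq5$. But then $\cL_y$ covers exactly $12(d-1)/d$ points, while the lines through $P$ alone cover $2d+1$ points, which is more.
\end{proof}

Let $\lambda(y)$ be the line of $PG(B)$ that is the direction of this plane. Exactly $(d-1)(q+1)$ members $X$ have $b_X$ on $\lambda(y)$, so these are the members that contribute to $\cL_y$. That is,
\[ y\in A_X\quad\Longleftrightarrow\quad b_X\subset\lambda(y). \]
As every line of $PG(A)$ occurs as some $A_X$, the map $\lambda$ is a collineation from $PG(A)$ to the dual of $PG(B)$. By the fundamental theorem of projective geometry, there are coordinates on $A$ and $B$ and a field automorphism $t\mapsto t^\tau$ such that $\lambda(y)=\{b:\ip yb=0\}$, where
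\[ \ip yb=y_1^\tau b_1+y_2^\tau b_2+y_3^\tau b_3. \]
Here $\tau$ is a power of the characteristic with $1\leq\tau<q$. If $A_X=\{y:a\cdot y=0\}$, then $b_X=\langle a^\tau\rangle$.

Choose a complement of $B$ and write $V=A\oplus B$. Each member $X\neq B$ is the graph of a linear map $\phi_X\colon A_X\to B/b_X$. By Lemma~\ref{lem:coplanar}, the value
\[ Q(y)=\ip y{\phi_X(y)} \]
is the same for all $X$ with $y\in A_X$. This defines a function $Q\colon A\to\F_q$. Its restriction to $A_X$ is the diagonal of the $\tau$-sesquilinear form $\ip y{\phi_X(y')}$, and this form determines $\phi_X$.

On the coordinate plane spanned by $e_i$ and $e_j$, we can therefore write
\[ Q(y)=Q(e_i)\,y_i^{\tau+1}+c_{ij}\,y_i^\tau y_j+c_{ji}\,y_j^\tau y_i+Q(e_j)\,y_j^{\tau+1}. \]
Let $C$ be the matrix with diagonal entries $Q(e_i)$ and off-diagonal entries $c_{ij}$. A change of complement replaces $Q(y)$ by $Q(y)-\ip y{Cy}$. So we may assume that
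\begin{equation}\label{eq:normal}
Q(y)=0\quad\text{whenever }y_1y_2y_3=0.
\end{equation}

\subsection{The Linear Case}

\begin{lemma}\label{lem:linear}
If $\tau=1$, then Theorem~\ref{thm:planes}\textup{(a)} holds.
\end{lemma}

\begin{proof}
Let $y_1y_2y_3\neq0$. Since $q\geq3$, some line of $PG(A)$ through $\langle y\rangle$ avoids the vertices of the coordinate triangle. On this line $Q$ is a binary quadratic form, and by~\eqref{eq:normal} it has three distinct projective zeros. Thus $Q=0$, and every member lies on the Klein quadric $\ip yb=0$.

The members meet pairwise in points, so they belong to one class. They correspond to a set $U$ of points of $PG(3,q)$ that meets every line in $0$ or $d$ points, and $|U|=1+(d-1)(q^2+q+1)$ by~\eqref{eq:count}. If $d=q+1$, then $U$ is the whole space.

Otherwise $d\leq q$, and there is a point outside $U$. Only $|U|/d<q^2+q+1$ lines through that point meet $U$, so some line misses $U$. Every plane meets $U$ in $0$ or $t=1+(d-1)(q+1)$ points, and the planes through this line partition $U$. Hence $t$ divides $|U|=qt-(q-d)$. As $0\leq q-d<t$, we get $d=q$. The complement of $U$ now meets every line in $1$ or $q+1$ points, so it is a plane.
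\end{proof}

\subsection{The Semilinear Case}

\begin{lemma}\label{lem:semilinear}
If $\tau\neq1$, then Theorem~\ref{thm:planes}\textup{(b)} holds.
\end{lemma}

\begin{proof}
A $\tau$-sesquilinear form $F$ with zero diagonal satisfies $F(y,y')=-F(y',y)$. It is then both linear and $\tau$-semilinear in each variable, so it is zero. Therefore $\phi_X$ is determined by $Q$ and $A_X$. In particular $A_X$ determines $X$, and so $d=2$.

Let $\cQ$ be the space of functions $A\to\F_q$ that satisfy~\eqref{eq:normal} and whose restriction to each two-dimensional subspace is the diagonal of a $\tau$-sesquilinear form. We may view its elements as functions on the group $(\F_q^*)^3$. The space $\cQ$ is invariant under this group, so it is spanned by characters of the group. In other words, it is spanned by monomials $y_1^{i_1}y_2^{i_2}y_3^{i_3}$ with $1\leq i_1,i_2,i_3\leq q-1$.

On the subspace $y_1=y_2$, such a monomial must have the form $c\,y_1^\tau y_3+c'y_1y_3^\tau$. Hence $i_3\in\{1,\tau\}$, and likewise $i_1,i_2\in\{1,\tau\}$. Homogeneity gives
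\[ i_1+i_2+i_3\equiv\tau+1\pmod{q-1}. \]
If exactly one or exactly two of the exponents equal $\tau$, this congruence forces $q=2$. If all exponents equal $1$, it forces $\tau=2$. If all equal $\tau$, it forces $2\tau=q$. Thus
\[ Q(y)=\alpha\,y_1y_2y_3+\gamma\,(y_1y_2y_3)^\tau, \]
where $\alpha=0$ unless $\tau=2$, and $\gamma=0$ unless $\tau=q/2$.

If $Q=0$, then every $\phi_X$ is zero, and a nonzero vector $(y,0)$ lies in $q+1$ members. This contradicts $d=2$, so $q$ is even. We claim that for $A_X=\{y:a\cdot y=0\}$ we have
\begin{equation}\label{eq:phi}
\phi_X(a\times u)=\alpha\,(a\circ u)+\gamma\,\bigl((a\times u)^\#\bigr)^\tau+\langle a^\tau\rangle.
\end{equation}
Put $y=a\times u$. When $\tau=2$, the map $u\mapsto a\circ u$ is linear and sends $a$ to $a^\tau$, so it induces a linear map $A_X\to B/b_X$. Moreover $\ip y{a\circ u}=y_1y_2y_3$, because the discriminant of $\ell_a\ell_u$ is zero. When $\tau=q/2$, the map $y\mapsto(y^\#)^\tau$ commutes with scalars. By~\eqref{eq:sharp} it is additive on $A_X$ modulo $\langle a^\tau\rangle$, and $\ip y{(y^\#)^\tau}=(y_1y_2y_3)^\tau$. So the right-hand side of~\eqref{eq:phi} is a linear map that gives the correct function $Q$. Since $Q$ determines $\phi_X$, the claim follows.

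If $\alpha=0$, then for $y\neq0$ the vector $(y,\gamma(y^\#)^\tau)$ lies in all $q+1$ members with $y\in A_X$. If $\gamma=0$, then the hyperplane $b_1=0$ contains all $q+1$ members with $a_1=0$. Both are impossible. Hence $\alpha\gamma\neq0$, so $2=\tau=q/2$ and $q=4$.

Rescaling $y_1$, and rescaling $b_1$ to preserve the pairing, replaces $(\alpha,\gamma)$ by $(\nu\alpha,\nu^2\gamma)$ for any chosen $\nu\in\F_4^*$. Rescaling all coordinates of $B$ multiplies $\alpha$ and $\gamma$ by a common factor. So we may take $\alpha=\gamma=1$. By~\eqref{eq:phi}, the members of $\cX$ are now the images of the members of $\cX_4$ under the map $f\mapsto(y,(y^\#)^2+c)$. This map is $\Phi$ followed by squaring of the second component, so it is a group isomorphism.
\end{proof}

This proves Theorem~\ref{thm:planes}.

\begin{corollary}\label{cor:mathieu}
As a family of subgroups, $\cX_4$ is isomorphic to the Mathieu dual hyperoval. For $q\geq8$, there is no $\F_q$-vector space structure on $(V,\oplus)$ in which the members of $\cX_q$ are subspaces.
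\end{corollary}

\begin{proof}
The Mathieu dual hyperoval is doubly dual, so its coset graph is distance-biregular by Proposition~\ref{prop:criterion}. It has $d=2$, so it falls under Theorem~\ref{thm:planes}(b). For $q\geq8$, neither case of that theorem allows $d=2$.
\end{proof}

The proof of Lemma~\ref{lem:semilinear} shows why the Mathieu dual hyperoval looks sporadic. Both terms in~\eqref{eq:phi} are needed, the first to control the vectors and the second to control the hyperplanes. They can be made $\F_q$-linear at the same time only if squaring and taking square roots agree on $\F_q$. Both terms give additive maps for every even $q$, and Construction~\ref{const:main} uses nothing more.

\section{Parameters}\label{sec:parameters}

The table lists the three smallest graphs of Theorem~\ref{thm:main}. The first is regular. The second already has $4096+1408$ vertices, which puts it beyond the range of the table in~\cite{FILM}.

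\begin{center}
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|}
\hline
$q$ & Intersection Array & Halved Graphs & Notes\\ \hline
$2$ & $\vmat{8;&1,&2,&3,&8\\ 8;&1,&2,&3,&8}$ &
\begin{tabular}{c}$(64,28,12,12)$\\ $(64,28,12,12)$\end{tabular} &
\begin{tabular}{c}array of the\\ folded $8$-cube\end{tabular}\\ \hline
$4$ & $\vmat{22;&1,&2,&10,&22\\ 64;&1,&4,&5,&64}$ &
\begin{tabular}{c}$(4096,693,152,110)$\\ $(1408,336,80,80)$\end{tabular} &
\begin{tabular}{c}Mathieu\\ dual hyperoval\end{tabular}\\ \hline
$8$ & $\vmat{74;&1,&2,&36,&74\\ 512;&1,&8,&9,&512}$ &
\begin{tabular}{c}$(262144,18907,1770,1332)$\\ $(37888,4672,576,576)$\end{tabular} &
not $\F_8$-linear\\ \hline
\end{tabular}
\end{center}

Our results leave the existence question for type (I) open. By Corollary~\ref{cor:bound}, the non-regular cases have $k=j(M-2k)$ for an integer $j\geq1$. We know no example with $j\geq2$, and we do not decide whether Mathon's perp system has relatives in odd characteristic, a question also raised by Alderson and Ball~\cite{AB}. For type (II), it would be interesting to know whether there are families with $d=2$, $m\geq2$ and $n>3m$.

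\end{document}
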